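# Columnar Order in the Quantum Dimer Model Beyond the Perturbative Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The attractive quantum dimer model on the square lattice, with monomers, is shown to have columnar long range order at low positive temperature whenever the flipping term is at most 2/3 of the attraction. The explicit condition previously available required a ratio below $10^{-46}$. The condition on the monomer chemical potential is now sharp: for every nonzero flipping term there is a first order transition at which the monomer density jumps, and for ratios up to 2/3 the order holds on the whole dimer-rich side of it. The proof turns Gaussian domination into an operator inequality for the height function, which then drives a Peierls argument on large blocks.

## 1. Introduction

Rokhsar and Kivelson [1] introduced the quantum dimer model to describe short-range resonating valence bonds. Its Hamiltonian contains an interaction $\mu$ between two parallel dimers on a plaquette, and a term of strength $\varepsilon$ that rotates such a pair by $90^\circ$.

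Which crystal the dimers form on the square lattice is still debated. Columnar, plaquette and mixed ground states have all found numerical support [2–5]; see [6] for a recent account. At positive temperature, simulations indicate columnar order for $\varepsilon$ up to at least about $2\mu$ [7].

Here we prove columnar long range order (LRO) at low temperature for $\varepsilon\le 2\mu/3$, and we locate the monomer chemical potential $z$ at which the crystal disappears.

The closest earlier work is that of Giuliani and Lieb [8], whose model and order parameter we use. They extended the classical result of Heilmann and Praestgaard [9] to small $\varepsilon$, for $z>-\mu/2$. Their explicit sufficient condition can hold only if $\varepsilon/\mu<10^{-46}$. Quantum Pirogov–Sinai theory [10, 11] also needs a small quantum term. These methods require each local deviation from a classical ground state to be very improbable. For classical dimers, a first order transition in $z$ was seen numerically in [12]. Our proof of the transition follows the scheme of Kotecký and Shlosman [13].

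We do not require flips to be rare. On each of the four sublattices of plaquettes, the height function [14] is integer valued after rescaling, and an integer-valued function of variance below $1/4$ takes one value more than half of the time. Variances can be bounded by Gaussian domination [15, 16], which we use in the ground state form of Kennedy, Lieb and Shastry [17]. The usual infrared bound is useless at positive temperature in two dimensions, because its integral diverges. The new step is to replace it by an operator inequality, which charges energy for every block of large variance. Exponential localization, in the manner of Fröhlich and Lieb [18], and chessboard estimates [19] then show that such blocks are rare.

## 2. The model

Let $\Lambda$ be the square torus of even side $L$. Configurations of non-overlapping dimers form an orthonormal basis, and $M$ counts the uncovered sites (monomers). For a plaquette $P$, let $n^l_P,n^r_P,n^b_P,n^t_P$ be the occupation numbers of its left, right, bottom and top bonds. The operator $T_P$ exchanges the two configurations of two parallel dimers on $P$, and is zero if $P$ has no such pair. In units where $\mu=1$,

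$$H=-\varepsilon\sum_P T_P-\sum_P\big(n^l_Pn^r_P+n^b_Pn^t_P\big)+zM,\qquad \varepsilon>0. \tag{2.1}$$

We write $Z=\operatorname{Tr}e^{-\beta H}$, $\langle\cdot\rangle$ for the Gibbs state, and $m_L=\langle M\rangle/L^2$. The positions of the monomers are conserved. Let $H^c$ be the restriction of $H$ to the close-packed space $M=0$, let $E_L$ be its lowest eigenvalue, and put $e_L=E_L/L^2$.

Bonds fall into four *classes*. A bond is horizontal or vertical, and the coordinate of its first endpoint along that direction is even or odd. Filling one class gives one of the four columnar configurations. For $j=1,\dots,4$, let $\mathbf 1^j_x$ indicate that $x$ is covered by a dimer of class $j$, and let $\mathbf 1^0_x$ indicate a monomer at $x$.

**Theorem.** *For every $\varepsilon>0$ there are $\beta_0,C,c>0$ such that, for each $\beta\ge\beta_0$, there is a number $z_c=z_c(\beta,\varepsilon)$ with the following properties.*

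*(A) The monomer density jumps at $z_c$:*

$$\liminf_{L\to\infty}m_L\ge1-Ce^{-c\beta}\ \ (z<z_c),\qquad \limsup_{L\to\infty}m_L\le Ce^{-c\beta}\ \ (z>z_c). \tag{2.2}$$

*The limit $e(\varepsilon)=\lim_L e_L$ exists, and*

$$|z_c-e(\varepsilon)|\le\frac{\log 8}{\beta},\qquad e(\varepsilon)\le-\frac{1+\sqrt{1+\varepsilon^2}}4<-\frac12. \tag{2.3}$$

*(B) There are absolute constants $\ell\in\mathbb N$ and $c_0>0$ such that, if*

$$\boxed{\ \varepsilon\le\tfrac23\quad\text{and}\quad z>z_c\ } \tag{2.4}$$

*then, for all sufficiently large multiples $L$ of $2\ell$ and every square $Q\subseteq\Lambda$ whose side is a multiple of $\ell$,*

$$\frac1{|Q|^2}\sum_{x,y\in Q}\sum_{j=1}^4\langle\mathbf 1^j_x\mathbf 1^j_y\rangle\ge\frac14+c_0. \tag{2.5}$$

Inequality (2.5) is the criterion for LRO of [8], averaged over $x$ and $y$. By symmetry $\langle\mathbf 1^j_x\rangle\le1/4$, so (2.5) prevents any infinite volume limit along these tori from clustering. For $z<z_c$ the left side of (2.5) is at most $1-m_L$, which is small, so the condition on $z$ is sharp. In particular, for $\varepsilon\le2/3$, (2.5) holds at low temperature for each fixed $z>e(\varepsilon)$ and fails for each fixed $z<e(\varepsilon)$.

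### 2.1 Reflection positivity

Describe each site as a monomer or as one of four half-dimers. The Gibbs state is then reflection positive in all horizontal and vertical lines through plaquette centres [8, Section 2.1]. Our observables are diagonal, so we treat projectors as events.

Tile $\Lambda$ by $\mathcal N$ translates of a rectangle, an even number in each direction. Let $\mathcal E$ be an event depending on the sites of one tile. Its *universal projector* $\Pi_{\mathcal E}$ requires $\mathcal E$ and all its images under repeated reflections in the lines between tiles. Put $\zeta(\mathcal E)=\langle\Pi_{\mathcal E}\rangle^{1/\mathcal N}$. The chessboard estimate [19, Theorem 4.1] states that, for events in distinct tiles,

$$\operatorname{Prob}(\mathcal E_1\cap\dots\cap\mathcal E_k)\le\zeta(\mathcal E_1)\cdots\zeta(\mathcal E_k). \tag{2.6}$$

We have $Z\ge e^{-\beta E_L}$ and $Z\ge e^{-\beta zL^2}$, and the close-packed space has dimension at most $4^{L^2}$. Taking single sites as tiles therefore gives

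$$m_L\le e^{-\beta(z-e_L)},\qquad 1-m_L\le4e^{-\beta(e_L-z)}. \tag{2.7}$$

We also need Gaussian domination: for all real numbers $f_P,f'_P$,

$$H(f):=H^c-\sum_P\big[f_P(n^l_P-n^r_P)+f'_P(n^b_P-n^t_P)\big]+\frac12\sum_P\big(f_P^2+f_P'^2\big)\ \ge\ E_L. \tag{2.8}$$

The proof is that of [17], with attention to the hard core. Since there are $L^2/2$ dimers,

$$H(f)=-\varepsilon\sum_PT_P+\frac12\sum_P\big[(n^l_P-n^r_P-f_P)^2+(n^b_P-n^t_P-f'_P)^2\big]-\frac{L^2}2 .$$

Let $E(f)$ be the lowest eigenvalue. Cut $\Lambda$ into equal halves by two vertical lines through plaquette centres, and identify the halves by reflection. A real vector $\psi$ becomes a matrix indexed by the configurations of the two halves. The hard core says that $\psi$ is block diagonal, with blocks labelled by the set of half-dimers pointing across the cuts.

For a cut plaquette, the square containing $f'_P$ depends only on this set, and we share it equally between the halves. Thus

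$$H(f)=H_-\otimes1+1\otimes H_+-\varepsilon\sum_{P\text{ cut}}\big(S_P\otimes S_P+S_P^{\mathsf T}\otimes S_P^{\mathsf T}\big)+\frac12\sum_{P\text{ cut}}\big((n_P\mp f_P)\otimes1-1\otimes n_P\big)^2 .$$

Here $n_P$ is the occupation of the side of $P$ lying in the half, and $S_P$ replaces two crossing half-dimers by a dimer on that side.

Let $\psi$ be a normalized real ground state, and put $\psi_-=(\psi\psi^{\mathsf T})^{1/2}$ and $\psi_+=(\psi^{\mathsf T}\psi)^{1/2}$. These are normalized and block diagonal. A symmetric operator on the first (second) half has the same expectation in $\psi$ as it has, on either half, in $\psi_-$ ($\psi_+$). For real matrices $D,D'$, the singular value decomposition and the Schwarz inequality give

$$\langle\psi,D\otimes D'\psi\rangle\le\tfrac12\langle\psi_-,D\otimes D\psi_-\rangle+\tfrac12\langle\psi_+,D'\otimes D'\psi_+\rangle .$$

Hence $E(f)\ge\frac12[E(f^-)+E(f^+)]$. The fields $f^\pm$ are obtained by reflecting the fields of one half onto the other, with a change of sign for $f_P$, and setting $f_P=0$ on the cuts. The values $f'_P$ on the cuts are unchanged.

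Since $E(f)\to\infty$ as $|f|\to\infty$, we can choose a minimizer with the largest number of vanishing entries. If some $f_P\ne0$, cut through $P$. Then $f^+$ and $f^-$ are both minimizers and one of them has more vanishing entries, a contradiction. Horizontal cuts deal with $f'_P$. So $f=0$ is a minimizer, which proves (2.8).

### 2.2 The Peierls argument

Let $K\ge2$, let $\ell$ be a multiple of $2K$, and let $L$ be a multiple of $2\ell$. A *block* is an $\ell\times\ell$ square of sites with lower left corner in $(\ell/K)\mathbb Z^2$. The blocks form $K^2$ tilings of $\Lambda$. Two blocks are *neighbours* if they differ by a shift of $\ell/K$ along an axis, so neighbours overlap.

Suppose that each block is either *bad*, or *good* with a label, and that neighbouring good blocks have the same label. Suppose also that badness is a union of at most 13 events, each with $\zeta\le\zeta_0\le1/13$.

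If two blocks $B,B'$ are not both good with the same label, there is a contour. This is a set of $n\ge1$ bad blocks, connected when diagonal steps are allowed, that comes within $n$ steps of $B$ or $B'$. (The last condition is automatic for a contour winding around the torus.) There are at most $C_1^n$ such sets, with $C_1$ absolute, and each has at least $n/K^2$ blocks in one tiling. By (2.6),

$$\operatorname{Prob}(B,B'\text{ are not both good with the same label})\le\gamma:=\sum_{n\ge1}C_1^n(13\zeta_0)^{n/K^2}. \tag{2.9}$$

**The density jump.** Call a block *mixed* if it contains both a monomer and a covered site. In Section 2.3 we prove the second inequality in (2.3), and we find $\sigma=\sigma(\varepsilon)>0$ such that, for large $\beta$ and all $z$,

$$\zeta(B\text{ is mixed})\le2\ell^2\big(8e^{-\beta\sigma}\big)^{1/4}. \tag{2.10}$$

To deduce (A), take $K=2$ and $\ell=4$. Declare the mixed blocks bad, and label the others as empty or monomer-free. Then (2.9) gives $\langle\mathbf 1^0_x(1-\mathbf 1^0_y)\rangle\le\gamma$ for all $x,y$, with $\gamma$ exponentially small in $\beta$.

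The pressure $\lim_L L^{-2}\log Z$ exists, by the usual cutting argument, and is convex in $z$. Where it is differentiable, $M/L^2$ converges in probability to a number $m(z)$, and so $m(1-m)\le\gamma$. Thus $m\le2\gamma$ or $m\ge1-2\gamma$.

Let $z_c$ be the supremum of the points at which $m>1/2$. It is finite by (2.7). Each $m_L$ is nonincreasing in $z$, so (2.2) follows. Inserting (2.2) into (2.7) gives

$$\limsup_L e_L-\frac{\log8}\beta\le z_c\le\liminf_L e_L+\frac{\log2}\beta .$$

Since $\beta$ can be arbitrarily large, $e_L$ converges, and (A) follows.

**Heights and labels.** In a monomer-free block, define a height $h$ on the plaquettes whose four corners lie in the block. When we cross a bond $b$ with its even endpoint ($x_1+x_2$ even) on our left, $h$ changes by $1-4n_b$. The changes around a site sum to zero, so $h$ is defined up to a constant. A flip at one of these plaquettes changes its height by $\pm4$ and changes no other height. Flips elsewhere have no effect on $h$.

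Plaquettes have four *types* $X$, the cosets of $2\mathbb Z^2$. Two types are *adjacent* if plaquettes of those types share a bond. Let $q_X$ be the fraction of the plaquettes of type $X$ in the block whose height differs from the most frequent height of that type. Put

$$\varphi(q)=q(1-q)\ \ (q\le\tfrac12),\qquad\varphi(q)=\tfrac14\ \ (q\ge\tfrac12).$$

We use twelve block observables $\Phi_B$, each with a threshold $\Phi^*$:

$$\Phi_B=\varphi(q_X),\quad\Phi^*=\tfrac14;\qquad\quad\Phi_B=2\varphi(q_X)+\varphi(q_{X'}),\quad\Phi^*=\tfrac{11}{16}. \tag{2.11}$$

Here $(X,X')$ runs over the eight ordered pairs of adjacent types. Reflections in the lines between blocks preserve types and height differences, and hence these observables.

In Sections 2.3 and 2.4 we find absolute constants $a,\alpha,\rho>0$ such that, for $\varepsilon\le2/3$, large $\ell$, and all $\beta$ and $z$,

$$\zeta\big(B\text{ is monomer-free and }\Phi_B>\Phi^*-\rho\big)\le e^{-\alpha\rho\ell}+4^{\ell^2}e^{-\beta a\rho/4}. \tag{2.12}$$

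Now call a block good in two cases: it contains only monomers, in which case its label is $0$; or it is monomer-free and $\Phi_B\le\Phi^*-\rho$ for all twelve observables. In the second case there is an absolute $\rho'>0$ such that

$$q_X\le\tfrac12-\rho',\qquad q_X+q_{X'}\le\tfrac34-\rho'\quad\text{for adjacent }X,X'. \tag{2.13}$$

The first inequality is immediate. For the second, suppose $\frac12\ge q\ge q'$ and $q+q'\ge\frac34$. By monotonicity and concavity, $2\varphi(q)+\varphi(q')$ is at least the smaller of its values at $(\frac12,\frac14)$ and $(\frac38,\frac38)$. These are $\frac{11}{16}$ and $\frac{45}{64}$, so continuity gives the claim.

Each type therefore has a majority height $h_X$. Crossing a bond of class $j$ with its even endpoint on the left always leads from one fixed type $X$ to another, $X'$. The four resulting ordered pairs form a cycle.

By (2.13), a fraction at least $\frac14+\rho'-O(1/\ell)$ of the bonds of class $j$ have majority heights on both sides. So $h_{X'}-h_X\in\{1,-3\}$. The four differences sum to zero, and hence exactly one equals $-3$. The corresponding class $j$ is the label of the block. For that class all the bonds just counted are occupied, so for large $\ell$

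$$\ell^{-2}\sum_{x\in B}\mathbf 1^j_x\ge\tfrac14+\tfrac12\rho'. \tag{2.14}$$

Fix $K\ge2/\rho'$. Two neighbouring blocks share all but a fraction $1/K+O(1/\ell)$ of their plaquettes of each type. If both are good and monomer-free, the majority heights of each are also strict majorities in the overlap, so their labels agree. A block of label $0$ cannot overlap a monomer-free block. Thus (2.9) applies. By (2.10) and (2.12), $\gamma$ can be made as small as we wish by choosing first $\ell$ and then $\beta_0$.

**Long range order.** By translation invariance we may assume that $Q$ is a union of blocks of one tiling. Put $p_j=|Q|^{-1}\sum_{x\in Q}\mathbf 1^j_x$. Let $J$ be the label of one fixed block, with $J=1$ if that block is bad or has label $0$. The probability of label $0$ is at most $m_L$, so (2.9) and (2.14) give

$$\langle p_J\rangle\ge(1-\gamma-m_L)\big(\tfrac14+\tfrac12\rho'\big).$$

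Since $\sum_jp_j\le1$, we have $\sum_jp_j^2\ge\frac14(\sum_jp_j)^2+(p_J-\frac14)_+^2$. By Jensen's inequality,

$$\sum_j\langle p_j^2\rangle\ge\tfrac14(1-m_L)^2+\big(\langle p_J\rangle-\tfrac14\big)_+^2 .$$

For $z>z_c$, (A) makes $m_L$ small, and (2.5) follows with $c_0=\rho'^2/8$. It remains to prove (2.10), (2.12) and the upper bound on $e(\varepsilon)$.

### 2.3 The universal projectors

#### 2.3.1 Mixed blocks

Let $E^{\rm lad}$ be the ground state energy of the close-packed periodic $2\times L$ ladder. As a trial state, put $\cos\theta\,|\text{horizontal pair}\rangle+\sin\theta\,|\text{vertical pair}\rangle$ on every second plaquette. The energy per two plaquettes is

$$-1-\varepsilon\sin2\theta-\cos^4\theta\le-1-\varepsilon\sin2\theta-\cos2\theta .$$

Optimizing over $\theta$ gives $E^{\rm lad}\le-(1+\kappa_0)L$, with $\kappa_0=(\sqrt{1+\varepsilon^2}-1)/2$.

The potential energy of the ladder is at least $-L$, so a ground state has $\varepsilon\sum_P\langle T_P\rangle\ge\kappa_0L$. Also $\langle T_P\rangle\le2\langle n^l_P\rangle^{1/2}$. Hölder's inequality gives $\sum_P\langle n^l_P\rangle^2\ge L(\kappa_0/2\varepsilon)^4$, and the same holds for $n^r_P$.

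Now fill $\Lambda$ with $L/2$ copies of this state, alternately reflected. On the plaquettes between ladders, $T_P$ has zero expectation, while the attraction contributes the squares just estimated. Therefore

$$E_L\le\tfrac L2E^{\rm lad}-\sigma L^2,\qquad\sigma=\tfrac12(\kappa_0/2\varepsilon)^4. \tag{2.15}$$

This also proves the upper bound on $e(\varepsilon)$ in (2.3).

The bonds of one class tile $\Lambda$ by dominoes. Consider the event that a specified end of a domino is a monomer and the other end is covered. Its universal projector $\Pi$ describes $L/4$ close-packed ladders separated by double columns (or rows) of monomers. Using $Z\ge e^{-\beta(E_L+zL^2)/2}$ and (2.15),

$$\langle\Pi\rangle\le Z^{-1}e^{-\beta zL^2/2}\,4^{L^2/2}e^{-\beta LE^{\rm lad}/4}\le\big(4e^{-\beta\sigma}\big)^{L^2/2}.$$

By (2.6), the probability that $k$ given bonds of one class each have exactly one monomer end is at most $(8e^{-\beta\sigma})^k$.

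If all $\mathcal N$ blocks of a tiling are mixed, choose one such bond in each. There are at most $(2\ell^2)^{\mathcal N}$ choices, and at least $\mathcal N/4$ of the chosen bonds have the same class. This proves (2.10).

#### 2.3.2 Monomer-free blocks

Fix a tiling by $\mathcal N=L^2/\ell^2$ blocks and one of the observables (2.11). On the close-packed space put $\Phi=\sum_B\Phi_B$. Section 2.4 proves that, for $\varepsilon\le2/3$ and large $\ell$,

$$H^c-E_L\ge a\big[\Phi-(\Phi^*-2\rho)\mathcal N\big], \tag{2.16}$$

where $a$ and $\rho$ are absolute. In particular, $a$ does not depend on $\ell$.

The universal projector in (2.12) is at most the projector $\Pi$ onto close-packed configurations with $\Phi\ge(\Phi^*-\rho)\mathcal N$. As in [18, 8], we expand in real eigenvectors $\psi_i$ of $H^c$, with eigenvalues $E^{(i)}$:

$$\langle\Pi\rangle=Z^{-1}\sum_ie^{-\beta E^{(i)}}\|\Pi\psi_i\|^2=R_++R_- .$$

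Here $R_+$ contains the terms with $E^{(i)}>E_L+a\rho\mathcal N/4$, and $R_-$ the others.

**Estimate of $R_+$.** Counting dimensions and using $Z\ge e^{-\beta E_L}$ gives $R_+\le4^{L^2}e^{-\beta a\rho\mathcal N/4}$.

**Estimate of $R_-$.** We use exponential weights, following Agmon [20], together with Herbst's argument [21]. Let $\psi$ be a normalized eigenvector with eigenvalue $E\le E_L+a\rho\mathcal N/4$, and put $\psi_\kappa=e^{\kappa\Phi}\psi$. Subtracting $\langle e^{2\kappa\Phi}\psi,(H^c-E)\psi\rangle=0$ gives

$$\langle\psi_\kappa,(H^c-E)\psi_\kappa\rangle=\varepsilon\sum_{\omega\sim\omega'}\psi_\kappa(\omega)\psi_\kappa(\omega')\big[\cosh\kappa(\Phi(\omega)-\Phi(\omega'))-1\big],$$

where the sum is over ordered pairs of configurations related by one flip.

A flip changes at most one height, so it changes $\Phi$ by at most $10/\ell^2$ when $\ell$ is large. Each configuration admits at most $L^2$ flips. Put $\alpha=\sqrt{a\rho}/20$. For $0\le\kappa\le\alpha\ell$ and large $\ell$, the right side is at most

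$$L^2(10\alpha/\ell)^2\|\psi_\kappa\|^2=\tfrac14a\rho\mathcal N\|\psi_\kappa\|^2 .$$

Together with (2.16), this yields

$$\frac12\frac d{d\kappa}\log\|\psi_\kappa\|^2=\frac{\langle\psi_\kappa,\Phi\psi_\kappa\rangle}{\|\psi_\kappa\|^2}\le\big(\Phi^*-\tfrac32\rho\big)\mathcal N .$$

Integrating up to $\kappa=\alpha\ell$, we find

$$\|\Pi\psi\|^2\le e^{-2\kappa(\Phi^*-\rho)\mathcal N}\|\psi_\kappa\|^2\le e^{-\alpha\rho\ell\mathcal N}.$$

Thus $R_-\le e^{-\alpha\rho\ell\mathcal N}$. Taking $\mathcal N$-th roots proves (2.12), given (2.16).

### 2.4 The energy inequality

We now work on the close-packed space. Fix a tiling and a type $X$. The plaquettes of type $X$ in a block form an $n_1\times n_2$ grid $\Gamma$, with $n_i\in\{\ell/2-1,\ell/2\}$. Put $N=n_1n_2$ and $\nu=\ell^2/4$.

Let $\Delta\ge0$ be the graph Laplacian of $\Gamma$, and let $W$ be the space of functions on $\Gamma$ with mean zero. Negative powers of $\Delta$ are taken on $W$ and set to zero on constants. Let $\eta_B\in W$ be $h/4$ minus its mean over $\Gamma$.

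The difference of $\eta_B$ across an edge of $\Gamma$ is $\pm(n^l_P-n^r_P)$ or $\pm(n^b_P-n^t_P)$, where $P$ is the plaquette in between. Hence (2.8) gives, for all $u_B\in W$,

$$H^c-\sum_B(u_B,\Delta\eta_B)+\frac12\sum_B(u_B,\Delta u_B)\ge E_L. \tag{2.17}$$

The differences of $\eta_B$ are integers. So $\|\eta_B\|^2/N$ is at least half the probability that two independent uniform points of $\Gamma$ have different heights. If $q_X\le\frac12$, that probability is at least $2q_X(1-q_X)$; otherwise it exceeds $\frac12$. Therefore

$$\|\eta_B\|^2\ge N\varphi(q_X). \tag{2.18}$$

#### 2.4.1 Choosing the field by a measurement

Let $\lambda(k)=4-2\cos k_1-2\cos k_2$. Fix $r>0$, $0<\delta<1$ and a polynomial $g$ with $1\le g\le3$ on $[0,8]$. Let $\bar g$ be the mean of $g(\lambda)\lambda^{-1/2}$ over $k\in[-\pi,\pi]^2$. We claim that

$$\frac4\delta(H^c-E_L)\ge\sum_B\Big[\frac{1-\delta}\nu\big(\eta_B,g(\Delta)\eta_B\big)-\frac{r\bar g}4-\frac{\varepsilon\bar g}{4r\nu}\sum_{P\in\Gamma}T_P-o(1)\Big], \tag{2.19}$$

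where $o(1)\to0$ as $\ell\to\infty$, uniformly in $L$.

We would like to take $u_B$ in (2.17) to be a function of $\eta_B$, but $\eta_B$ does not commute with $H^c$. Instead we measure $\eta_B$ with Gaussian noise and let $u_B$ depend on the outcome. The resulting loss of kinetic energy is computed as in the IMS localization formula [22].

Put $s=\delta/\ell^2$ and define, on $W$,

$$G=g(\Delta)\Delta^{-1/2},\qquad A=(2sG/r)^{1/2},\qquad w=s\,g(\Delta)\Delta^{-1}.$$

For $y=(y_B)$ with $y_B\in W$, consider the diagonal operator

$$\Omega_y=\prod_B(2\pi)^{-(N-1)/4}\exp\big(-\tfrac14\|y_B-A\eta_B\|^2\big).$$

Gaussian integration gives

$$\int\Omega_y^2\,dy=1,\qquad\int\Omega_yT_P\Omega_y\,dy=e^{-x_P}T_P .$$

Here $x_P=(A^2)_{PP}/8=sG_{PP}/4r$ if $P$ belongs to the grid $\Gamma$ of some block, and $x_P=0$ otherwise.

Take $u_B=wA^{-1}y_B$ in (2.17), multiply by $\Omega_y$ on both sides, and integrate. Under the weight $\Omega_y^2$ we have $u_B=w\eta_B+wA^{-1}\xi_B$, with $\xi_B$ a standard Gaussian vector in $W$. Since $\frac12\operatorname{Tr}\Delta w^2A^{-2}=\frac{sr}4\operatorname{Tr}G$, we obtain

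$$H^c-E_L\ge\sum_B\Big[\big(\eta_B,\Delta(w-\tfrac12w^2)\eta_B\big)-\frac{sr}4\operatorname{Tr}G-\varepsilon\sum_{P\in\Gamma}(1-e^{-x_P})T_P\Big]. \tag{2.20}$$

The eigenvalues of $\Delta$ are $\lambda(\pi m_1/n_1,\pi m_2/n_2)$ with $0\le m_i<n_i$. The nonzero ones are at least $16/\ell^2$. Hence $w\le\delta$, and $\Delta(w-\frac12w^2)\ge s(1-\delta)g(\Delta)$ on $W$. We also have

$$\sum_{P\in\Gamma}|G_{PP}-\bar g|=o(N),\qquad\max_PG_{PP}=O(1). \tag{2.21}$$

To see this, note that the diagonal entries of a fixed polynomial in $\Delta$ equal their values on $\mathbb Z^2$ at all but $O(\ell)$ points. By uniform approximation, the analogue of the first estimate holds for every continuous function of $\Delta$, in particular for $g(\lambda)\max(\lambda,\tau)^{-1/2}$ with $\tau>0$. Since $\lambda(k)\ge4|k|^2/\pi^2$, this truncation changes $G$ by $O(N\sqrt\tau)+O(\tau^{-1/2})$ in trace norm. Letting $\ell\to\infty$ and then $\tau\to0$ proves the first estimate. The normalized eigenvectors are bounded by $2/\sqrt N$, so $G_{PP}\le4\operatorname{Tr}G/N$, which gives the second.

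Finally, $\|T_P\|\le1$ implies $(1-e^{-x_P})T_P\le x_PT_P+x_P^2/2$, and $x_P=O(\ell^{-2})$. Dividing (2.20) by $s\nu=\delta/4$ gives (2.19).

#### 2.4.2 Three integrals

Let $I_p$ be the mean of $\lambda^{p/2}$ over $[-\pi,\pi]^2$. We need

$$I_{-1}<0.6432,\qquad I_1<1.923,\qquad I_3<8.79. \tag{2.22}$$

Write $\lambda=4(1-\chi)$. The distribution of $\chi$ is symmetric, and the mean of $\chi^{2m}$ is $b_m^2$, where $b_m=4^{-m}\binom{2m}m$. The binomial series gives $I_{-1}=\frac12\sum_{m\ge0}b_{2m}b_m^2$. The first four terms of this sum are

$$1+\tfrac3{32}+\tfrac{315}{8192}+\tfrac{5775}{262144}<1.15424 .$$

The sequence $(m+\frac14)b_m^2$ increases to $1/\pi$, and $(m+\frac18)(m+\frac14)^2\ge(m+\frac15)^3$ for $m\ge1$. Hence $b_{2m}b_m^2\le0.127\,(m+\frac15)^{-3/2}$. By convexity, the terms with $m\ge4$ add up to at most $0.254/\sqrt{3.7}<0.13205$. This gives the first bound.

The even coefficients of $(1-\chi)^{1/2}$ are negative after the first. Those of $(1-\chi)^{3/2}$ are positive and sum to $\sqrt2$. With $b_1=\frac12$, $b_2=\frac38$ and $b_3=\frac5{16}$, the other two bounds follow from

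$$I_1\le2\big[1-\tfrac18b_1^2-\tfrac5{128}b_2^2-\tfrac{21}{1024}b_3^2\big],$$

$$I_3\le8\big[1+\tfrac38b_1^2+\tfrac3{128}b_2^2+\big(\sqrt2-1-\tfrac38-\tfrac3{128}\big)b_3^2\big].$$

From now on $\delta=10^{-5}$ and $\varepsilon\le2/3$.

#### 2.4.3 One sublattice

For $P\in\Gamma$ with four neighbours in $\Gamma$, let $d_P=\sum_{P'\sim P}(\eta_B(P)-\eta_B(P'))^2$. Then

$$T_P\le0.469+0.125\,d_P+0.073\,(\Delta\eta_B)(P)^2. \tag{2.23}$$

It suffices to check this on two configurations exchanged by $T_P$. Neighbouring values of $\eta_B$ differ by at most one in both. So each neighbour agrees with $P$ in exactly one of the two configurations, and $d_P=|(\Delta\eta_B)(P)|$ takes values $d$ and $4-d$.

For $d=0,\dots,4$, the right side of (2.23) equals

$$F(d)=0.469,\quad0.667,\quad1.011,\quad1.501,\quad2.137 .$$

In each case $F(d)F(4-d)>1$, which is the required $2\times2$ matrix inequality.

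Summing (2.23), and using $T_P\le1$ on the boundary of $\Gamma$, we get

$$\sum_{P\in\Gamma}T_P\le0.469\,N+\big(\eta_B,(\tfrac14\Delta+0.073\,\Delta^2)\eta_B\big)+O(\ell). \tag{2.24}$$

In (2.19) choose

$$r=\tfrac79,\qquad g(\lambda)=1+\tfrac2{11}\big(\tfrac14\lambda+0.073\,\lambda^2\big).$$

By (2.22), $\bar g<0.8473$, so

$$\frac{\varepsilon\bar g}{4r}\le\frac3{14}\,\bar g<0.1816<(1-\delta)\frac2{11}.$$

The quadratic form in (2.24) is therefore absorbed by the nonconstant part of $g$. The remaining constant is

$$\bar g\Big(\frac r4+\frac{0.469\,\varepsilon}{4r}\Big)\le0.8473\Big(\frac7{36}+0.1005\Big)<0.24991 .$$

With (2.18), this gives

$$\frac4\delta(H^c-E_L)\ge\sum_B\big[\varphi(q_X)-0.24991-\delta-o(1)\big]. \tag{2.25}$$

#### 2.4.4 Two adjacent sublattices

If $P$ and $P'$ share a bond, then

$$\|vT_P+v'T_{P'}\|\le\sqrt{v^2+v'^2}\qquad(v,v'\in\mathbb R).$$

Indeed, both plaquettes can be flippable only if the shared bond is occupied, and flipping either one then blocks the other. The operator is thus a direct sum of weighted paths with at most three vertices.

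Take $g=1$. Add twice (2.19) for $X$, with $r=\frac34$, to (2.19) for an adjacent type $X'$, with $r=\frac35$. All but $O(\ell)$ of the plaquettes of these two types in a block can be grouped into pairs sharing a bond. We use the norm bound on each pair, with $v=\frac83$ and $v'=\frac53$. The constant per block is at most

$$I_{-1}\Big(\frac38+\frac3{20}+\frac\varepsilon4\cdot\frac{\sqrt{89}}3\Big)<0.675 .$$

By (2.18),

$$\frac{12}\delta(H^c-E_L)\ge\sum_B\big[2\varphi(q_X)+\varphi(q_{X'})-0.675-\delta-o(1)\big]. \tag{2.26}$$

We have $0.24991<\frac14$, $0.675<\frac{11}{16}$ and $H^c-E_L\ge0$. So (2.25) and (2.26) imply (2.16) for large $\ell$, with $a=\delta/12$ and $\rho=3\cdot10^{-5}$. This completes the proof of the theorem. ∎

## 3. Possible extensions and conclusion

Columnar order survives at positive temperature when the flipping term is comparable to the attraction, and it extends down to the first order transition in the monomer density. That transition is present for every $\varepsilon>0$.

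We have not proved LRO for $\varepsilon>2/3$. The restriction enters through the requirement that the height variance on each sublattice be less than $1/4$. Better local bounds than (2.23) on the kinetic energy would enlarge the range. Computer-assisted bounds of the kind recently used for the Heisenberg antiferromagnet [23] may help here. The method cannot reach a plaquette phase, in which two heights are equally frequent on one sublattice.

We have not computed $\ell$ or $\beta_0$, so for extremely small $\varepsilon$ the explicit temperature range of [8] remains better. Also, although a good block singles out one columnar pattern, this does not exclude a weak mixed component of the kind proposed in [3, 5].

## References

[1] D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61** (1988) 2376.

[2] P. W. Leung, K. C. Chiu and K. J. Runge, Phys. Rev. B **54** (1996) 12938.

[3] A. Ralko, D. Poilblanc and R. Moessner, Phys. Rev. Lett. **100** (2008) 037201.

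[4] D. Banerjee et al., *Interfaces, strings, and a soft mode in the square lattice quantum dimer model*, arXiv:1406.2077.

[5] Z. Yan et al., *Widely existing mixed phase structure of quantum dimer model on square lattice*, arXiv:1911.05433.

[6] O. Sharma, S. Manna and G. J. Sreejith, *Symmetry-resolved gaps of the square-lattice quantum dimer model from neural-network-guided reptation quantum Monte Carlo*, arXiv:2612.29555.

[7] B. Dabholkar, G. J. Sreejith and F. Alet, *Re-entrance effect in the high-temperature critical phase of the quantum dimer model on the square lattice*, arXiv:2207.03301.

[8] A. Giuliani and E. H. Lieb, *Columnar phase in quantum dimer models*, J. Phys. A **48** (2015) 235203.

[9] O. J. Heilmann and E. Praestgaard, Chem. Phys. **24** (1977) 119.

[10] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181** (1996) 409.

[11] N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84** (1996) 455.

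[12] S. Papanikolaou, E. Luijten and E. Fradkin, Phys. Rev. B **76** (2007) 134514.

[13] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83** (1982) 493.

[14] W. P. Thurston, Amer. Math. Monthly **97** (1990) 757.

[15] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50** (1976) 79.

[16] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18** (1978) 335.

[17] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53** (1988) 1019.

[18] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60** (1978) 233.

[19] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62** (1978) 1.

[20] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[21] M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.

[22] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators*, Springer, 1987.

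[23] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, *Establishing Néel order in the square-lattice antiferromagnetic Heisenberg model: a bootstrap proof*, arXiv:2611.03241.
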